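\documentclass[a4paper,11pt]{amsart}
\usepackage[a4paper,margin=2.5cm]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[mathscr]{euscript}
\numberwithin{equation}{section}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{examples}[theorem]{Examples}
\newenvironment{eqcond}{\begin{enumerate}\renewcommand{\labelenumi}{\textup{(\roman{enumi})}}}{\end{enumerate}}

\newcommand{\V}{\mathsf{V}}
\newcommand{\SET}{\mathsf{Set}}
\newcommand{\mT}{\mathbb{T}}
\newcommand{\Tth}{\mathscr{T}}
\newcommand{\eT}{\hat{T}}
\newcommand{\Cat}{\Tth\text{-}\mathsf{Cat}}
\newcommand{\CatSep}{\Cat_{\mathrm{sep}}}
\newcommand{\CatCompl}{\Cat_{\mathrm{cpl}}}
\newcommand{\relto}{\nrightarrow}
\newcommand{\kto}{\rightharpoonup}
\newcommand{\yon}{\mathsf{y}}
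\newcommand{\mate}[1]{{\ulcorner #1\urcorner}}
\newcommand{\rel}[1]{\langle #1\rangle}
\newcommand{\eps}{\varepsilon}
\newcommand{\Rw}{\Rightarrow}
\newcommand{\frp}{\mathfrak{p}}
\newcommand{\frr}{\mathfrak{r}}
\newcommand{\frv}{\mathfrak{v}}
\newcommand{\frx}{\mathfrak{x}}
\newcommand{\fry}{\mathfrak{y}}
\DeclareMathOperator{\cl}{cl}

\begin{document}

\title{Lawvere completion without associativity}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We construct the Lawvere completion of $\Tth$-categories for lax extensions of a set monad $\mT$ whose Kleisli convolution need not be associative. For a topological theory given by a $\mT$-algebra structure on a quantale $\V$, we show that completions are categories of presheaves, and that completeness amounts to injectivity, precisely when the lifted monad preserves L-dense $\V$-functors.
\end{abstract}

\maketitle

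\section*{Introduction}

In Lawvere's reading of metric spaces as enriched categories \cite{Law}, a space is Cauchy complete exactly when every adjoint pair of modules into it comes from a functor. Clementino and Hofmann \cite{CH1} carried this condition over to the categories determined by a $\SET$-monad $\mT$, a quantale $\V$ and a lax extension of $\mT$ to $\V$-relations; for topological spaces it means weak sobriety. Their definition involves only two inequalities
\[
c\le\psi\circ\varphi\qquad\text{and}\qquad\varphi\circ\psi\le a,
\]
and it makes sense whether or not the Kleisli convolution $\circ$ is associative.

The known construction of a completion does rely on associativity. Hofmann and Tholen \cite{HT}, whose term \emph{L-completeness} we adopt, consider a strict topological theory $\Tth=(\mT,\V,\xi)$ with $T1=1$. They prove, first, that the L-complete objects are epi-reflective among the L-separated $\Tth$-categories. They prove, second, that the reflection is the Yoneda embedding $X\to\tilde X$ into the right adjoint presheaves, and that L-completeness is the same as injectivity with respect to L-dense full embeddings. The assumption $T1=1$ was removed in \cite{CH2}, but strictness is retained there, as it is in \cite{HSt,Soz}. It is a serious restriction. For the ultrafilter monad it requires the tensor product of $\V$ to be continuous, and so excludes the approach spaces over any left-continuous t-norm which is not continuous.

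The first aim of this paper is to show that the existence of the completion does not depend on strictness. We allow any monad and any quantale, and we ask only that the extension be \emph{semi-associative} (see \ref{LaxExt}). This covers all associative extensions, all topological theories in which $\xi$ is a $\mT$-algebra structure, and $\V$-valued closure spaces. We prove that the L-complete objects are epi-reflective and that the reflection maps are full embeddings (Theorem \ref{Reflection}). For the monads admitted in \cite{HT}, epi-reflectivity even holds for every lax extension. The difficulty is that adjunctions cannot be composed in the usual way, so that it is not clear how to move a right adjoint presheaf along a functor. We overcome it by first replacing the left adjoint with a more suitable relation (Proposition \ref{Image}).

The second half of the Hofmann--Tholen theorem behaves differently. It holds for a semi-associative extension as soon as the induced endofunctor on $\V$-categories preserves L-dense $\V$-functors (Theorems \ref{Injective} and \ref{Firm}). For topological theories in which $\xi$ is an algebra structure, this condition is also necessary (Theorem \ref{Main}). When it fails, the $\Tth$-category $\V$ is L-complete without being L-injective, and for some $X$ no category of presheaves on $X$ provides the completion. The condition is automatic over every left-continuous t-norm, while it fails for the ultrafilter monad over the multiplicative half-line. Finally, the hypothesis on $\xi$ cannot be omitted: we give a topological theory, over a quantale with four elements, for which a $\Tth$-category with three elements has no full embedding into an L-complete one (Proposition \ref{Counter}).

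Our description of presheaf categories follows Hofmann \cite{Hof2} and Hofmann and Seal \cite{HSe}. The latter paper treats associative extensions, for which the completion theorem is essentially formal; the contribution here is the non-associative case. Arkor and McDermott \cite{AM} have recently shown, under mild assumptions on a virtual equipment, that free cocompletions are given by presheaf constructions. Theorem \ref{Main} shows that L-completion is in general not of this form. The interaction of density with functor liftings has also been used, for other purposes, in coalgebraic logic \cite{WS,FGH}.

\section{Preliminaries}

\subsection{$\V$-relations}
We fix a unital quantale $\V=(\V,\otimes,k)$, which need not be commutative before Section \ref{Theories}, and we assume the Axiom of Choice. A $\V$-relation $r:X\relto Y$ is a map $X\times Y\to\V$, and $s\cdot r(x,z)=\bigvee_y r(x,y)\otimes s(y,z)$. Maps are identified with their graphs, and elements $x\in X$ with maps $1\to X$. The transpose $f^\circ$ of a map $f$ satisfies $1\le f^\circ\cdot f$ and $f\cdot f^\circ\le1$.

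A $\V$-category is a pair $(N,n)$ with $1_N\le n$ and $n\cdot n\le n$. A $\V$-functor $u:D\to N$ is \emph{L-dense} if $n=n\cdot u\cdot u^\circ\cdot n$ or, equivalently, $1_N\le n\cdot u\cdot u^\circ\cdot n$. Only the underlying map of $u$ matters here.

\subsection{Lax extensions}\label{LaxExt}
Let $\mT=(T,e,m)$ be a monad on $\SET$. We write $Tf^\circ$ for $(Tf)^\circ$. We say that $T$ satisfies (BC) if it sends pullbacks to weak pullbacks, and that $m$ satisfies (BC) if its naturality squares are weak pullbacks. A \emph{lax extension} of $\mT$ assigns monotonely to each $r:X\relto Y$ a $\V$-relation $\eT r:TX\relto TY$, such that
\begin{gather*}
\eT s\cdot\eT r\le\eT(s\cdot r),\qquad Tf\le\eT f,\qquad Tf^\circ\le\eT(f^\circ),\\
e_Y\cdot r\le\eT r\cdot e_X,\qquad m_Y\cdot\eT\eT r\le\eT r\cdot m_X.
\end{gather*}
It follows that $\eT(g^\circ\cdot r\cdot f)=Tg^\circ\cdot\eT r\cdot Tf$ for all maps $f,g$; for this and the other basic facts recalled below, see \cite[Chapter III]{HST}. We put $\Tth=(\mT,\V,\eT)$, and we call $\eT$ \emph{semi-associative} if
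\begin{align}
\eT\eT r\cdot m_X^\circ&=m_Y^\circ\cdot\eT r&&\text{for all }r:X\relto Y,\tag{S1}\label{S1}\\
\eT(s\cdot m_X^\circ)&=\eT s\cdot\eT(m_X^\circ)&&\text{for all }s:TTX\relto Y.\tag{S2}\label{S2}
\end{align}

\begin{examples}
(1) An extension is \emph{associative} if it satisfies \eqref{S1} and preserves all composites \cite{HSe}. Such extensions are semi-associative, and they include those of strict topological theories. Non-strict theories are treated in Section \ref{Theories}.

(2) The powerset monad has the lax extension $\hat Pr(A,B)=\bigwedge_{y\in B}\bigvee_{x\in A}r(x,y)$, which describes $\V$-valued closure spaces \cite{Seal,LT}. It satisfies \eqref{S1} because $\hat P\hat Pr(\{A\},\mathcal B)=\hat Pr(A,\bigcup\mathcal B)$. It satisfies \eqref{S2} because $\hat P(s\cdot f^\circ)(A,B)=\hat Ps(f^{-1}A,B)$ and $k\le\hat P(f^\circ)(A,f^{-1}A)$ for every map $f$. It fails to be associative already for Lawvere's half-line, where a maximum of sums need not be the sum of the maxima.
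\end{examples}

A \emph{$\Tth$-relation} $r:X\kto Y$ is a $\V$-relation $r:TX\relto Y$. We put
\[
r^\sharp=\eT r\cdot m_X^\circ:TX\relto TY\qquad\text{and}\qquad s\circ r=s\cdot r^\sharp
\]
for $s:Y\kto Z$. Since $e_{TX}\le m_X^\circ$ and $TTf\cdot m^\circ\le m^\circ\cdot Tf$, every lax extension satisfies
\begin{equation}\label{Rules}
e_Y\cdot r\le r^\sharp,\quad Tg\cdot r^\sharp\le(g\cdot r)^\sharp,\quad (g^\circ\cdot r)^\sharp=Tg^\circ\cdot r^\sharp,\quad (r\cdot Tf)^\sharp\le r^\sharp\cdot Tf
\end{equation}
for maps $f,g$ of the appropriate types. The last inequality is an equality if $m$ satisfies (BC). These rules will often be used without mention.

\subsection{$\Tth$-categories}
A \emph{$\Tth$-category} $(X,a)$ is given by $a:X\kto X$ with $e_X^\circ\le a$ and $a\circ a\le a$. Then $a=e_X^\circ\cdot a^\sharp$ and
\[
1_{TX}\le\eT1_X\le\eT a\cdot Te_X\le a^\sharp.
\]
A \emph{$\Tth$-functor} $f:(X,a)\to(Y,b)$ is a map with $a\le f^\circ\cdot b\cdot Tf$, and it is \emph{fully faithful} if equality holds. By \eqref{Rules}, every $\Tth$-functor satisfies
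\begin{equation}\label{Functor}
Tf\cdot a^\sharp\le b^\sharp\cdot Tf\qquad\text{and}\qquad a^\sharp\cdot Tf^\circ\le Tf^\circ\cdot b^\sharp.
\end{equation}
A limit in the resulting category $\Cat$ is the limit of the underlying sets, with the structure $\bigwedge_i p_i^\circ\cdot b_i\cdot Tp_i$ induced by the projections $p_i$. Subsets always carry the induced structure.

For $x,x'\in X$ we write $x\le x'$ if $k\le a(e_X(x),x')$. As $a\cdot e_X\cdot a\le a$, this is equivalent to $x^\circ\cdot a\le x'^\circ\cdot a$. We write $x\cong x'$ if $x\le x'\le x$, and we extend this relation pointwise to maps. The $\Tth$-category $X$ is \emph{L-separated} if $x\cong x'$ only for $x=x'$. These objects form the full subcategory $\CatSep$.

The first assertion of the next lemma is noted in \cite{CH1}.

\begin{lemma}\label{Semi}
Let $\eT$ be semi-associative and let $(X,a)$ be a $\Tth$-category.
\begin{enumerate}
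\item For composable $\Tth$-relations, $s^\sharp\cdot r^\sharp\le(s\circ r)^\sharp$ and $(t\circ s)\circ r\le t\circ(s\circ r)$.
\item If $r\circ a\le r$, then $(r\cdot Tf)^\sharp=r^\sharp\cdot Tf$ for every map $f$ into $X$. In particular, $c^\sharp=Tf^\circ\cdot a^\sharp\cdot Tf$ if $f:(Z,c)\to(X,a)$ is fully faithful.
\item $a^\sharp\cdot a^\sharp=a^\sharp$ and $m_X\cdot\eT(a^\sharp)\le a^\sharp\cdot m_X$.
\end{enumerate}
\end{lemma}
\begin{proof}
(1) For $r:X\kto Y$, condition \eqref{S1} and the associative law of $\mT$ give
\[
s^\sharp\cdot r^\sharp=\eT s\cdot\eT\eT r\cdot m_{TX}^\circ\cdot m_X^\circ=\eT s\cdot\eT\eT r\cdot Tm_X^\circ\cdot m_X^\circ\le(s\circ r)^\sharp.
\]
(2) By \eqref{S1}, $r^\sharp\cdot Tf\le\eT r\cdot m_X^\circ\cdot\eT f\le(r\cdot\eT f)^\sharp$. Moreover $r\cdot\eT f=r\cdot\eT1_X\cdot Tf\le r\cdot a^\sharp\cdot Tf\le r\cdot Tf$.

(3) The first claim follows from (1). For the second we use \eqref{S2}, the inequality $m_{TX}\cdot Tm_X^\circ\le m_X^\circ\cdot m_X$, and $\eT1_{TX}\le\eT\eT1_X$:
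\begin{align*}
m_X\cdot\eT(a^\sharp)&=m_X\cdot\eT\eT a\cdot Tm_X^\circ\cdot\eT1_{TX}\le\eT a\cdot m_{TX}\cdot Tm_X^\circ\cdot\eT1_{TX}\\
&\le a^\sharp\cdot m_X\cdot\eT\eT1_X\le a^\sharp\cdot\eT1_X\cdot m_X\le a^\sharp\cdot m_X.\qedhere
\end{align*}
\end{proof}

\subsection{$\Tth$-modules}
A \emph{module} $\varphi:(X,a)\kto(Y,b)$ is a $\Tth$-relation with $\varphi\circ a\le\varphi$ and $b\circ\varphi\le\varphi$; both inequalities are then equalities. By \eqref{Rules} and \eqref{Functor}, $g^\circ\cdot\varphi\cdot Tf$ is again a module whenever $f$ and $g$ are $\Tth$-functors into $X$ and $Y$, respectively. In particular, a $\Tth$-functor $f:(X,a)\to(Y,b)$ yields modules
\[
f_*=b\cdot Tf:X\kto Y\qquad\text{and}\qquad f^*=f^\circ\cdot b:Y\kto X.
\]
We do not assume that convolutions of modules are modules.

Let $G=(1,d)$ be the singleton with its least structure $d=e_1^\circ\cdot\eT1_1$. It satisfies $d^\sharp=\eT1_1$, and each $x\in X$ is a $\Tth$-functor $G\to X$. A \emph{presheaf} on $(X,a)$ is a module $\psi:X\kto G$. Since $d\circ\psi=e_1^\circ\cdot\psi^\sharp$, this means that
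\[
\psi\cdot a^\sharp\le\psi\qquad\text{and}\qquad e_1^\circ\cdot\psi^\sharp\le\psi.
\]

\subsection{L-completeness}
Modules $\varphi:(Z,c)\kto(X,a)$ and $\psi:(X,a)\kto(Z,c)$ are \emph{adjoint}, $\varphi\dashv\psi$, if $c\le\psi\circ\varphi$ and $\varphi\circ\psi\le a$. As in \cite{CH1,HT}, $X$ is \emph{L-complete} if for each such pair there is a $\Tth$-functor $g:Z\to X$ with $\varphi=g_*$ and $\psi=g^*$. We denote by $\CatCompl$ the full subcategory of $\CatSep$ formed by the L-complete objects. A presheaf is \emph{tight} if it has a left adjoint.

\begin{lemma}\label{Represent}
Let $\psi$ be a presheaf on $(X,a)$, and let $\lambda:1\kto X$ be a $\Tth$-relation with $e_1^\circ\le\psi\circ\lambda$. If $x\in X$ satisfies $\lambda\le x_*$ and $\psi\le x^*$, then $\psi=x^*$.
\end{lemma}
\begin{proof}
From $e_1^\circ\le\psi\circ x_*\le\psi\cdot a^\sharp\cdot Tx\le\psi\cdot Tx$ we get $x^\circ\cdot e_X^\circ=e_1^\circ\cdot Tx^\circ\le\psi$. Hence $x^*=x^\circ\cdot e_X^\circ\cdot a^\sharp\le\psi$.
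\end{proof}

The reduction to a single point, known from \cite{CH1}, takes the following form.

\begin{proposition}\label{Points}
Assume that $\eT$ is semi-associative or that $m$ satisfies \textup{(BC)}.
\begin{enumerate}
\item If $\varphi\dashv\psi$ with $\psi:X\kto Z$, then $\varphi\cdot Tz\dashv z^\circ\cdot\psi$ for all $z\in Z$. In particular, $x_*\dashv x^*$ for all $x\in X$.
\item $X$ is L-complete if and only if every tight presheaf on $X$ equals $x^*$ for some $x\in X$.
\end{enumerate}
\end{proposition}
\begin{proof}
(1) Under either hypothesis $(\varphi\cdot Tz)^\sharp=\varphi^\sharp\cdot Tz$. Thus $d\le z^\circ\cdot c\cdot Tz\le(z^\circ\cdot\psi)\circ(\varphi\cdot Tz)$, and $(\varphi\cdot Tz)\circ(z^\circ\cdot\psi)=\varphi\cdot Tz\cdot Tz^\circ\cdot\psi^\sharp\le a$. The last claim is the case $a\dashv a$.

(2) The condition is clearly necessary. If it holds and $\varphi\dashv\psi$, then by (1) we can choose a map $g:Z\to X$ with $\psi=g^\circ\cdot a$. From $\varphi\cdot Tg^\circ\le\varphi\circ\psi\le a$ we get $\varphi\le a\cdot Tg$. Also $c\le\psi\circ\varphi=g^\circ\cdot\varphi$. So $g$ is a $\Tth$-functor and $g\le\varphi\cdot e_Z$, whence $a\cdot Tg\le a\cdot\eT\varphi\cdot Te_Z\le a\circ\varphi=\varphi$.
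\end{proof}

\subsection{Yoneda}
In this subsection $\eT$ is semi-associative. For $r:X\kto Y$ and $s:X\kto Z$, let $s\swarrow r:Y\kto Z$ be the largest $t$ with $t\circ r\le s$. Its value at $(\fry,z)$ is the largest $v\in\V$ such that $r^\sharp(\frx,\fry)\otimes v\le s(\frx,z)$ for all $\frx\in TX$.

\begin{lemma}\label{Tight}
A presheaf $\psi$ on $(X,a)$ is tight if and only if some $\Tth$-relation $\varphi:1\kto X$ satisfies $e_1^\circ\le\psi\circ\varphi$ and $\varphi\circ\psi\le a$. In that case $(a\swarrow\psi)\dashv\psi$.
\end{lemma}
\begin{proof}
If some $\varphi$ satisfies both inequalities, then so does $\varphi=a\swarrow\psi$. For this choice, Lemma \ref{Semi}(1) gives $(a\circ\varphi)\circ\psi\le a\circ a\le a$ and $(\varphi\circ d)\circ\psi\le\varphi\circ\psi\le a$. Hence $\varphi$ is a module, and $d\le e_1^\circ\circ d\le(\psi\circ\varphi)\circ d\le\psi\circ\varphi$. The converse is trivial.
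\end{proof}

Let $\hat X$ be the set of presheaves on $(X,a)$, let $\eps:X\kto\hat X$ be the evaluation relation $\eps(\frx,\psi)=\psi(\frx)$, and put $\hat a=\eps\swarrow\eps$. The presheaf conditions say that $\eps\circ a\le\eps$ and $e^\circ\circ\eps\le\eps$. Moreover $(\hat a\circ\hat a)\circ\eps\le\hat a\circ(\hat a\circ\eps)\le\eps$. Hence $(\hat X,\hat a)$ is a $\Tth$-category. For maps $g,h$ into $\hat X$, the pointwise description of $\swarrow$ gives
\begin{equation}\label{YonedaEq}
h^\circ\cdot\hat a\cdot Tg=(h^\circ\cdot\eps)\swarrow(g^\circ\cdot\eps).
\end{equation}
A module $\psi:X\kto(Z,c)$ determines a map $\mate\psi:Z\to\hat X$ with $\mate\psi^\circ\cdot\eps=\psi$, and this is a $\Tth$-functor since $c\le\psi\swarrow\psi$. The \emph{Yoneda functor} $\yon=\mate a:X\to\hat X$ satisfies $\yon_*=\eps\swarrow a=\eps$, so it is fully faithful. It takes values in the subcategory $\tilde X$ of tight presheaves. For the theories of \cite{HT}, these are the $\Tth$-categories $\hat X$ and $\tilde X$ considered there (see \cite{Hof2}).

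\begin{proposition}\label{Presheaves}
$\hat X$ is L-separated and L-complete.
\end{proposition}
\begin{proof}
A presheaf $\psi$ can be recovered as $\mate\psi^*\cdot T\yon$, so $\hat X$ is L-separated. Let $\Phi\dashv\Psi$ with $\Psi:\hat X\kto G$. Then $\chi=\Psi\cdot T\yon$ is a presheaf on $X$, and
\[
\Psi\circ\eps\le\Psi\cdot\hat a^\sharp\cdot T\yon\le\chi,\qquad \Phi\circ\chi\le\Phi\cdot\Psi^\sharp\cdot T\yon\le\hat a\cdot T\yon=\eps.
\]
By \eqref{YonedaEq} this means $\Psi\le\mate\chi^*$ and $\Phi\le\mate\chi_*$. Lemma \ref{Represent} gives $\Psi=\mate\chi^*$.
\end{proof}

\section{L-completion}

Throughout this section we assume that one of the following holds:
\begin{itemize}
\item[(a)] $\eT$ is semi-associative;
\item[(b)] $T1=1$ and $m$ satisfies (BC), while $\eT$ is an arbitrary lax extension.
\end{itemize}

\subsection{Direct images of tight presheaves}
For an associative extension, a $\Tth$-functor $f$ takes $\varphi\dashv\psi$ to the composite adjunction $f_*\circ\varphi\dashv\psi\circ f^*$. The next result is our substitute for this fact. It is essential that $\lambda$ does not depend on $f$.

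\begin{proposition}\label{Image}
Let $\psi$ be a tight presheaf on $(X,a)$. There is a $\Tth$-relation $\lambda:1\kto X$ with $e_1^\circ\le\psi\circ\lambda$ such that, for every $\Tth$-functor $f:(X,a)\to(Y,b)$, there is an adjunction $\varphi'\dashv\psi':Y\kto G$ with
\[
f\cdot\lambda\le\varphi'\qquad\text{and}\qquad\psi\le\psi'\cdot Tf.
\]
In case \textup{(a)} one may take $\psi'=\psi\circ f^*$.
\end{proposition}
\begin{proof}
Let $\varphi\dashv\psi$.

\emph{Case} (a). The $\V$-relation $\sigma=\varphi^\sharp\cdot e_1:1\relto TX$ satisfies
\[
1_1\le\psi\cdot\sigma\qquad\text{and}\qquad\sigma\cdot\psi\le\varphi^\sharp\cdot\psi^\sharp\le a^\sharp.
\]
We put $\lambda=\varphi\cdot\eT\psi\cdot\eT\sigma$. Two applications of \eqref{S1} give
\[
\lambda^\sharp\cdot e_1\ge\eT\varphi\cdot\eT\eT\psi\cdot\eT\eT\sigma\cdot m_1^\circ\cdot e_1=\varphi^\sharp\cdot\eT\psi\cdot\eT\sigma\cdot e_1\ge\varphi^\sharp\cdot e_1\cdot\psi\cdot\sigma\ge\sigma,
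\]
and therefore $e_1^\circ\le\psi\circ\lambda$. Given $f$, let
\[
\psi'=\psi\circ f^*=\psi\cdot Tf^\circ\cdot b^\sharp,\qquad\sigma'=Tf\cdot\sigma,\qquad\theta=m_Y\cdot\eT\sigma':T1\relto TY.
\]
Then $\psi\le\psi'\cdot Tf$ and $1_1\le\psi'\cdot\sigma'$, and $\sigma'\cdot\psi'\le b^\sharp$ by \eqref{Functor}. Lemma \ref{Semi}(3) yields
\begin{equation}\label{Theta}
\theta\cdot\psi'^\sharp\le m_Y\cdot\eT(b^\sharp)\cdot m_Y^\circ\le b^\sharp.
\end{equation}
Clearly $\psi'\cdot b^\sharp=\psi'$. Since $\sigma'=m_Y\cdot e_{TY}\cdot\sigma'\le\theta\cdot e_1$, we also have
\[
e_1^\circ\cdot\psi'^\sharp\le\psi'\cdot\sigma'\cdot e_1^\circ\cdot\psi'^\sharp\le\psi'\cdot\theta\cdot\psi'^\sharp\le\psi'.
\]
So $\psi'$ is a presheaf. Put $\varphi'=b\swarrow\psi'$. Then $b\cdot\theta\le\varphi'$ by \eqref{Theta}, and from $\varphi\cdot\eT\psi\le a\cdot m_X$ we obtain
\[
f\cdot\lambda\le b\cdot Tf\cdot m_X\cdot\eT\sigma=b\cdot m_Y\cdot TTf\cdot\eT\sigma\le b\cdot\theta\le\varphi'.
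\]
Hence $e_1^\circ\le\psi'\cdot Tf\cdot\lambda^\sharp\le\psi'\circ\varphi'$, and $\varphi'\dashv\psi'$ by Lemma \ref{Tight}.

\emph{Case} (b). We identify $T1$ with $1$, take $\lambda=\varphi$, and use conjugation in the sense of Isbell \cite{Isb}. Let $\varphi':1\relto Y$ be the largest $\V$-relation with $\varphi'\cdot\psi\le f_*$, and let $\psi':TY\relto1$ be the largest one with $\varphi'\cdot\psi'\le b$. Since $\varphi\cdot\psi\le\varphi\circ\psi\le a$, we have $f\cdot\varphi\le\varphi'$. Also $\psi\cdot Tf^\circ\le\psi'$, and so $d\le\psi\circ\varphi\le\psi'\circ\varphi'$. From
\[
b\cdot\eT\varphi'\cdot\psi\le b\cdot\eT\varphi'\cdot\psi^\sharp\le b\circ(\varphi'\cdot\psi)\le f_*
\]
we get $b\cdot\eT\varphi'\le\varphi'$, and the reverse inequality always holds. Thus $\varphi'=b\cdot\eT\varphi'=b\circ\varphi'$, which gives
\[
\varphi'\circ d=b\cdot\eT\varphi'\cdot\eT1_1\le\varphi'\qquad\text{and}\qquad\varphi'\cdot\psi'^\sharp\le b\circ(\varphi'\cdot\psi')\le b.
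\]
So $\varphi'$ is a module, $\varphi'\circ\psi'\le b$, and $\psi'^\sharp\le\psi'$. Finally, $\varphi'\cdot\psi'\cdot b^\sharp\le b$ implies $\psi'\cdot b^\sharp\le\psi'$. Hence $\psi'$ is a presheaf and $\varphi'\dashv\psi'$.
\end{proof}

For each tight presheaf $\psi$ we fix such a $\lambda$. We call $y\in Y$ a \emph{value of $f$ at $\psi$} if
\[
f\cdot\lambda\le y_*\qquad\text{and}\qquad\psi\le y^*\cdot Tf.
\]

\begin{lemma}\label{Values}
Let $f:X\to(Y,b)$ be a $\Tth$-functor and let $\psi$ be a tight presheaf on $X$.
\begin{enumerate}
\item If $Y$ is L-complete, then $f$ has a value at $\psi$.
\item If $y$ is a value of $f$ at $\psi$ and $g:Y\to Z$ is a $\Tth$-functor, then $g(y)$ is a value of $g\cdot f$ at $\psi$.
\item If $y$ is a value of $f$ at $\psi$, then $y^\circ\cdot\chi=\psi\circ(f^\circ\cdot\chi)$ for every module $\chi:G\kto Y$.
\item Any two values $y,y'$ of $f$ at $\psi$ satisfy $y\cong y'$.
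\end{enumerate}
\end{lemma}
\begin{proof}
Assertion (1) follows from Proposition \ref{Image}, and (2) from $g\cdot y_*\le g(y)_*$ and $y^*\le g(y)^*\cdot Tg$. For (3), put $r=y^\circ\cdot\chi$. We have
\[
\psi\circ(f^\circ\cdot\chi)=\psi\cdot Tf^\circ\cdot\chi^\sharp\le y^\circ\cdot b\cdot\chi^\sharp=r
\quad\text{and}\quad
\lambda\circ r\le f^\circ\cdot b\cdot Ty\cdot Ty^\circ\cdot\chi^\sharp\le f^\circ\cdot\chi.
\]
Furthermore $\lambda^\sharp\cdot r^\sharp\le(\lambda\circ r)^\sharp$. In case (a) this is Lemma \ref{Semi}(1). In case (b) it reads $\eT\lambda\cdot\eT r\le\eT(\lambda\cdot\eT r)$ and follows from $r\le\eT r$. Hence
\[
r\le e_1^\circ\cdot r^\sharp\le\psi\cdot\lambda^\sharp\cdot r^\sharp\le\psi\circ(f^\circ\cdot\chi).
\]
For (4), take $\chi=y_*$ in (3). Then $y'^\circ\cdot y_*=y^\circ\cdot y_*\ge e_1^\circ$, that is, $y\le y'$. By symmetry, $y\cong y'$.
\end{proof}

\subsection{Limits and closure}

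\begin{proposition}\label{Limits}
$\CatCompl$ is closed under limits in $\Cat$.
\end{proposition}
\begin{proof}
Let $(p_i:X\to Y_i)_i$ be the limit of a diagram in $\CatCompl$. Clearly $X$ is L-separated. Let $\psi$ be a tight presheaf on $X$. By Lemma \ref{Values}, each $p_i$ has a unique value $y_i$ at $\psi$, and these values form a compatible family. Let $x\in X$ be the point with $p_i(x)=y_i$. Then
\[
\lambda\le\bigwedge_i p_i^\circ\cdot b_i\cdot Tp_i\cdot Tx=x_*\qquad\text{and}\qquad\psi\le\bigwedge_i x^\circ\cdot p_i^\circ\cdot b_i\cdot Tp_i=x^*,
\]
so $\psi=x^*$ by Lemma \ref{Represent}.
\end{proof}

In particular, for $Y$ in $\CatCompl$, intersections of L-complete subsets of $Y$ are L-complete. So every $M\subseteq Y$ lies in a least L-complete subset $\cl M$.

\begin{lemma}\label{Closure}
Let $Y$ be in $\CatCompl$ and $M\subseteq Y$.
\begin{enumerate}
\item If two $\Tth$-functors from $Y$ into an L-separated $\Tth$-category agree on $M$, then they agree on $\cl M$.
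\item $|\cl M|\le|\V|^{|T1\times M|}$.
\end{enumerate}
\end{lemma}
\begin{proof}
By Lemma \ref{Represent}, a subset $S\subseteq Y$ is L-complete as soon as it contains the value of the inclusion $S\to Y$ at each tight presheaf on $S$. By Lemma \ref{Values}(2) and (4), this applies to the set on which the two $\Tth$-functors agree, which proves (1).

By Lemma \ref{Values}(3), it also applies to $S=\{z\in Y\mid z^\circ\cdot y_*=z^\circ\cdot y'_*\}$, for any $y,y'\in Y$. Suppose that $y,y'\in\cl M$ and that $y_*$ and $y'_*$ agree on $T1\times M$. Then $M\subseteq S$, hence $y,y'\in S$, and so $y\cong y'$. Thus $y\mapsto y_*|_{T1\times M}$ is injective on $\cl M$.
\end{proof}

\subsection{The reflection}

\begin{theorem}\label{Reflection}
Assume that $\eT$ is semi-associative, or that $T1=1$ and $m$ satisfies \textup{(BC)}. Then every $\Tth$-category $X$ has a reflection $\eta:X\to LX$ into $\CatCompl$, with $|LX|\le|\V|^{|T1\times X|}$, and $\CatCompl$ is epi-reflective in $\CatSep$. If $\eT$ is semi-associative, then $\eta$ is fully faithful, and hence a full embedding when $X$ is L-separated.
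\end{theorem}
\begin{proof}
We follow Freyd's solution set argument. A $\Tth$-functor $f$ from $X$ into an object of $\CatCompl$ factors through $\cl f(X)$. So by Lemma \ref{Closure}(2) there is a set of $\Tth$-functors $f_j:X\to Y_j$, with $Y_j$ in $\CatCompl$, such that every such $f$ factors through some $f_j$. Let $LX$ be the closure of the image of $X$ in $\prod_jY_j$, and let $\eta:X\to LX$ be the induced $\Tth$-functor. Then $LX$ lies in $\CatCompl$, it satisfies the stated bound, and every $f$ factors through $\eta$. By Lemma \ref{Closure}(1), applied to $Y=LX$, a $\Tth$-functor from $LX$ into an L-separated $\Tth$-category is determined by its composite with $\eta$. This proves the first statement.

If $\eT$ is semi-associative, then the fully faithful $\Tth$-functor $\yon:X\to\hat X$ factors through $\eta$ by Proposition \ref{Presheaves}. Hence $\eta$ is fully faithful.
\end{proof}

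\section{L-completeness via L-density}

In this section $\eT$ is semi-associative.

\subsection{L-dense $\Tth$-functors}\label{Dense}
As in \cite{HT}, a $\Tth$-functor $i:(A,c)\to(B,b)$ is \emph{L-dense} if $i_*\circ i^*=b$, and it is an \emph{L-equivalence} if it is also fully faithful. A $\Tth$-category $X$ is \emph{L-injective} if, for each L-equivalence $i:A\to B$ and each $\Tth$-functor $f:A\to X$, there is a $\Tth$-functor $g:B\to X$ with $g\cdot i\cong f$.

With $i$ we associate the $\V$-relations
\[
\sigma_i=Ti^\circ\cdot b^\sharp\cdot e_B:B\relto TA\qquad\text{and}\qquad\tau_i=b\cdot Ti:TA\relto B.
\]
We always have $i_*\circ i^*=b\cdot Ti\cdot Ti^\circ\cdot b^\sharp\le b$. Since $b=e_B^\circ\cdot b^\sharp$ and $b^\sharp$ is idempotent, equality holds as soon as $e_B^\circ\le i_*\circ i^*$. Hence $i$ is L-dense if and only if $1_B\le\tau_i\cdot\sigma_i$.

\begin{lemma}\label{Equiv}
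Let $i:(A,c)\to(B,b)$ be a $\Tth$-functor and let $(X,a)$ be a $\Tth$-category.
\begin{enumerate}
\item $\yon:X\to\tilde X$ is an L-equivalence.
\item If $i$ is an L-equivalence, then $z^\circ\cdot i_*$ is tight for all $z\in B$, and $\mate{i_*}:B\to\tilde A$ satisfies $\mate{i_*}\cdot i=\yon$.
\item If $i$ is L-dense, then $g^*=i_*\circ(g\cdot i)^*$ for every $\Tth$-functor $g:B\to X$. Hence $g\cdot i\cong g'\cdot i$ implies $g\cong g'$.
\end{enumerate}
\end{lemma}
\begin{proof}
(1) Let $\psi$ be tight and put $p=\mate\psi$. Then $p^\circ\cdot\yon_*=\psi$, and $\yon^*\cdot Tp=a\swarrow\psi$ by \eqref{YonedaEq}. Lemma \ref{Tight} gives $e_1^\circ\le\psi\circ(a\swarrow\psi)\le p^\circ\cdot(\yon_*\circ\yon^*)\cdot Tp$. As $\psi$ was arbitrary, $e_{\tilde X}^\circ\le\yon_*\circ\yon^*$.

(2) We have $i_*\circ i^*=b$ and $i^*\circ i_*\le i^\circ\cdot b\cdot Ti=c$. So $i^*\dashv i_*$, and Proposition \ref{Points}(1) applies. The last claim is the equation $i^\circ\cdot i_*=c$.

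(3) By \eqref{Functor} we have $b^\sharp\cdot Tg^\circ\cdot a^\sharp=Tg^\circ\cdot a^\sharp$. Therefore
\[
g^*=b\circ g^*=i_*\cdot Ti^\circ\cdot b^\sharp\cdot Tg^\circ\cdot a^\sharp=i_*\cdot T(g\cdot i)^\circ\cdot a^\sharp=i_*\circ(g\cdot i)^*.\qedhere
\]
\end{proof}

\subsection{Preservation of L-density}
The extension $\eT$ lifts $T$ to $\V$-categories by $(N,n)\mapsto(TN,\eT n)$. We say that $\eT$ \emph{preserves L-density} if this lifting preserves L-dense $\V$-functors, that is, if
\begin{equation}\tag{D}\label{D}
1_N\le n\cdot u\cdot u^\circ\cdot n\quad\Longrightarrow\quad 1_{TN}\le\eT(n\cdot u)\cdot\eT(u^\circ\cdot n)
\end{equation}
for every $\V$-category $(N,n)$ and every map $u$ into $N$. Associative extensions obviously have this property. Although \eqref{D} refers only to $\V$-categories, it controls L-dense $\Tth$-functors as well.

\begin{lemma}\label{Lift}
Assume that $\eT$ preserves L-density. Then every L-dense $\Tth$-functor $i:A\to(B,b)$ satisfies
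\[
1_{TB}\le\eT\tau_i\cdot\eT\sigma_i\le b^\sharp\cdot Ti\cdot Ti^\circ\cdot b^\sharp,
\]
and composites of L-dense $\Tth$-functors are L-dense.
\end{lemma}
\begin{proof}
Let $N=TA+B$, with injections $u$ and $v$, and define $h:N\to TB$ by $h\cdot u=Ti$ and $h\cdot v=e_B$. Then $n=h^\circ\cdot b^\sharp\cdot h$ is a $\V$-category structure with $u^\circ\cdot n\cdot v=\sigma_i$ and $v^\circ\cdot n\cdot u=\tau_i$. The inequality $1_N\le n\cdot u\cdot u^\circ\cdot n$ holds trivially at the points of $TA$, and it holds at the points of $B$ because $i$ is L-dense. By \eqref{D},
\[
1_{TB}\le Tv^\circ\cdot\eT(n\cdot u)\cdot\eT(u^\circ\cdot n)\cdot Tv=\eT\tau_i\cdot\eT\sigma_i.
\]
Next, Lemma \ref{Semi}(3) gives
\[
\eT\sigma_i=TTi^\circ\cdot\eT(b^\sharp)\cdot Te_B\le TTi^\circ\cdot m_B^\circ\cdot b^\sharp=m_A^\circ\cdot Ti^\circ\cdot b^\sharp.
\]
Together with $\eT\tau_i\cdot m_A^\circ\le b^\sharp\cdot Ti$, this proves the second inequality. If $j:(B,b)\to(C,c)$ is L-dense too, then by \eqref{Functor}
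\[
1_C\le\tau_j\cdot\sigma_j\le c\cdot Tj\cdot b^\sharp\cdot Ti\cdot Ti^\circ\cdot b^\sharp\cdot Tj^\circ\cdot c^\sharp\cdot e_C\le\tau_{j\cdot i}\cdot\sigma_{j\cdot i}.\qedhere
\]
\end{proof}

\subsection{L-injectivity}

\begin{theorem}\label{Injective}
Let $\eT$ be semi-associative and preserve L-density. For a $\Tth$-category $(X,a)$, the following conditions are equivalent.
\begin{eqcond}
\item $X$ is L-complete.
\item $X$ is L-injective.
\item There is a $\Tth$-functor $R:\tilde X\to X$ with $R\cdot\yon\cong1_X$.
\end{eqcond}
\end{theorem}
\begin{proof}
(i)$\Rw$(ii). Let $i:(A,c)\to(B,b)$ be an L-equivalence and let $f:A\to X$ be a $\Tth$-functor. Put
\[
\rho=i_*\circ f^*=\tau_i\cdot Tf^\circ\cdot a^\sharp.
\]
For each $z\in B$, the relation $z^\circ\cdot\rho=(z^\circ\cdot i_*)\circ f^*$ is a tight presheaf, by Lemma \ref{Equiv}(2) and Proposition \ref{Image}. Hence $\rho=g^\circ\cdot a$ for some map $g:B\to X$. From $i^\circ\cdot\rho=c\circ f^*=f^*$ we get $g\cdot i\cong f$.

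It remains to show that $g$ is a $\Tth$-functor. Put $\sigma'=Tf\cdot\sigma_i$. By Lemma \ref{Semi}, $\sigma_i\cdot\tau_i\le Ti^\circ\cdot b^\sharp\cdot Ti=c^\sharp$, and so $\sigma'\cdot\rho\le a^\sharp$. Using Lemma \ref{Lift}, the module law $b\circ i_*\le i_*$, and $\tau_i\le\rho\cdot Tf$, we obtain
\[
b\le b\cdot\eT\tau_i\cdot\eT\sigma_i\le\tau_i\cdot m_A\cdot\eT\sigma_i\le\rho\cdot m_X\cdot\eT\sigma'.
\]
Since $Tg^\circ\le Tg^\circ\cdot a^\sharp=\rho^\sharp$, Lemma \ref{Semi}(3) now gives
\[
b\cdot Tg^\circ\le\rho\cdot m_X\cdot\eT(\sigma'\cdot\rho)\cdot m_X^\circ\le\rho\cdot a^\sharp=g^\circ\cdot a.
\]

(ii)$\Rw$(iii) follows from Lemma \ref{Equiv}(1).

(iii)$\Rw$(i). By Lemma \ref{Equiv}(3), $R^*=\yon_*\circ a=\yon_*$. This says that $\psi=R(\psi)^*$ for every tight $\psi$.
\end{proof}

\begin{theorem}\label{Firm}
Let $\eT$ be semi-associative and preserve L-density. Then $\tilde X$ is L-complete for every $\Tth$-category $X$, and every L-equivalence from $X$ to an object of $\CatCompl$ is a reflection. In particular, $\yon:X\to\tilde X$ is the reflection of $X$.
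\end{theorem}
\begin{proof}
Put $Y=\tilde X$, with Yoneda functor $\yon':Y\to\tilde Y$. By Lemmas \ref{Equiv}(1) and \ref{Lift}, $\yon'\cdot\yon$ is an L-equivalence. Lemma \ref{Equiv}(2) provides $R:\tilde Y\to Y$ with $R\cdot\yon'\cdot\yon=\yon$, and then $R\cdot\yon'\cong1_Y$ by Lemma \ref{Equiv}(3). So $Y$ is L-complete, and it is L-separated as a subcategory of $\hat X$. A $\Tth$-functor into an object of $\CatCompl$ extends along any L-equivalence by Theorem \ref{Injective}, and the extension is unique by Lemma \ref{Equiv}(3).
\end{proof}

\section{Topological theories}\label{Theories}

\subsection{The extension of a theory}
From now on $\V$ is commutative, with internal hom $\multimap$, and $T$ and $m$ satisfy (BC). Given maps $\xi:T\V\to\V$, $\alpha:X\to\V$ and $f:X\to Y$, we write
\[
\alpha^\xi=\xi\cdot T\alpha:TX\to\V\qquad\text{and}\qquad\Sigma_f\alpha(y)=\bigvee_{f(x)=y}\alpha(x).
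\]
The triple $(\mT,\V,\xi)$ is a \emph{topological theory} \cite{Hof1} if $\alpha\mapsto\alpha^\xi$ is monotone and
\begin{gather}
1_\V\le\xi\cdot e_\V,\qquad\xi\cdot T\xi\le\xi\cdot m_\V,\label{Alg}\\
k\le k^\xi,\qquad\alpha^\xi\otimes\beta^\xi\le(\alpha\otimes\beta)^\xi,\label{Mon}\\
(\Sigma_f\alpha)^\xi=\Sigma_{Tf}(\alpha^\xi).\label{Nat}
\end{gather}
Equality in \eqref{Alg} means that $\xi$ is a $\mT$-algebra structure. The theory is \emph{strict} if equality holds in both \eqref{Alg} and \eqref{Mon}. By \cite{Hof1}, every topological theory gives a lax extension
\[
\eT r=\Sigma_{(T\pi_1,T\pi_2)}(r^\xi)\qquad(r:X\times Y\to\V).
\]

For $\alpha:R\to\V$, let $[\alpha]:R\relto R$ be the diagonal $\V$-relation with entries $\alpha(x)$. Every $r:X\relto Y$ can be written as $q\cdot[\alpha]\cdot p^\circ$ with maps $p:R\to X$ and $q:R\to Y$. Applying \eqref{Nat} to $(p,q):R\to X\times Y$, we find for any such presentation that
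\begin{equation}\label{Span}
\eT(q\cdot[\alpha]\cdot p^\circ)=Tq\cdot[\alpha^\xi]\cdot Tp^\circ.
\end{equation}
In particular, $\eT(r\cdot f^\circ)=\eT r\cdot Tf^\circ$ for every map $f$, and so \eqref{S2} holds.

\begin{lemma}
If $\xi$ is a $\mT$-algebra structure, then $\eT$ is semi-associative.
\end{lemma}
\begin{proof}
Let $r=q\cdot[\alpha]\cdot p^\circ$. Since $(\alpha^\xi)^\xi=\alpha^\xi\cdot m_R$ and $m$ satisfies (BC),
\[
\eT\eT r\cdot m_X^\circ=TTq\cdot[\alpha^\xi\cdot m_R]\cdot m_R^\circ\cdot Tp^\circ=TTq\cdot m_R^\circ\cdot[\alpha^\xi]\cdot Tp^\circ=m_Y^\circ\cdot\eT r.\qedhere
\]
\end{proof}

Thus Theorem \ref{Reflection} applies to all these theories. Except in \ref{NoEmbedding}, we now assume that $\xi$ is a $\mT$-algebra structure.

\subsection{The $\Tth$-category $\V$}
For $\alpha:X\to\V$, let $\rel\alpha:1\relto X$ be the $\V$-relation with entries $\alpha(x)$. With ${!}:T1\to1$, formula \eqref{Span} gives $\rel{\alpha^\xi}=\eT\rel\alpha\cdot{!}^\circ$. Therefore
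\begin{equation}\label{Predicates}
r\cdot\rel\alpha\le\rel\beta\quad\Longrightarrow\quad\eT r\cdot\rel{\alpha^\xi}\le\rel{\beta^\xi}.
\end{equation}
Put $h(\frv,v)=\xi(\frv)\multimap v$. This is the largest $\Tth$-relation with $h\cdot\rel\xi\le\rel{1_\V}$. We have $e_\V^\circ\cdot\rel\xi=\rel{1_\V}$, and $h^\sharp\cdot\rel\xi=\eT h\cdot\rel{\xi^\xi}\le\rel\xi$ by \eqref{Predicates}. Hence $\V=(\V,h)$ is a $\Tth$-category, and it is clearly L-separated. Under additional hypotheses, the next result appears in \cite{CH1}.

\begin{proposition}\label{VComplete}
The $\Tth$-category $\V$ is L-complete.
\end{proposition}
\begin{proof}
Let $\varphi\dashv\psi$ with $\psi:\V\kto G$, and define $w:1\to\V$ by $\rel w=\psi\cdot\rel\xi$. Then $\psi\le w^*$. Regarding $k$ as a map $1\to\V$, we have $\rel{1_\V}=h\cdot e_\V\cdot k$. Hence
\[
\rel\xi=\eT h\cdot Te_\V\cdot Tk\cdot{!}^\circ\le h^\sharp\cdot Tk\cdot{!}^\circ,
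\]
and so $\rel w\le\psi\cdot Tk\cdot{!}^\circ$. Since ${!}\cdot T{!}={!}\cdot m_1$ and $k\le k^\xi$, it follows that
\[
\varphi\cdot\rel{w^\xi}\le\varphi\cdot\eT\psi\cdot TTk\cdot m_1^\circ\cdot{!}^\circ\le\varphi\cdot\psi^\sharp\cdot Tk\cdot{!}^\circ\le h\cdot Tk\cdot{!}^\circ\le\rel{1_\V}.
\]
This means $\varphi\le w_*$, and Lemma \ref{Represent} gives $\psi=w^*$.
\end{proof}

\subsection{L-density via L-injectivity}\label{Necessity}
Let $u:D\to(N,n)$ be an L-dense $\V$-functor and let $\frp\in TN$. On $R=N\times D$, with first projection $\pi:R\to N$, we consider the maps
\[
s(p,z)=n(p,u(z))\qquad\text{and}\qquad t(p,z)=n(u(z),p),
\]
and we put
\begin{equation}\label{W}
w=\bigvee\{s^\xi(\frr)\otimes t^\xi(\frr)\mid\frr\in TR,\ T\pi(\frr)=\frp\}.
\end{equation}
L-density of $u$ says that $k\le\Sigma_\pi(s\otimes t)$. By \eqref{Span}, $w\le\eT(n\cdot u)\cdot\eT(u^\circ\cdot n)(\frp,\frp)$. So \eqref{D} follows if $k\le w$ for all choices of $u$ and $\frp$.

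\begin{proposition}\label{Converse}
If the $\Tth$-category $\V$ is L-injective, then $\eT$ preserves L-density.
\end{proposition}
\begin{proof}
We adjoin to $R$ a point $\omega$ to which $\frp$ will converge once the tight presheaves have been added. Give $R$ the $\V$-category structure $c$ with $c((p,z),(p',z'))=n(u(z),u(z'))$ for $p=p'$, and $\bot$ otherwise. With $\sigma=[s]\cdot\pi^\circ:N\relto R$ and $\tau=\pi\cdot[t]:R\relto N$ we have
\[
1_N\le\tau\cdot\sigma,\qquad\sigma\cdot\tau\le c,\qquad\tau\cdot c\le\tau,\qquad c\cdot\rel s\le\rel s.
\]
Let $X=R+\{\omega\}$, with inclusion $j:R\to X$, and extend $s$ to $f:X\to\V$ by $f(\omega)=w$. Let $b=f^\circ\cdot h\cdot Tf$ be the structure induced by $f$, and define $a:X\kto X$ by
\[
j^\circ\cdot a=e_R^\circ\cdot\eT(c\cdot j^\circ)\qquad\text{and}\qquad\omega^\circ\cdot a=\omega^\circ\cdot b.
\]

We first check that $(X,a)$ is a $\Tth$-category and that $f$ is a $\Tth$-functor. Clearly $e_X^\circ\le a$. By \eqref{Predicates}, $j^\circ\cdot a\cdot\rel{f^\xi}\le e_R^\circ\cdot\rel{s^\xi}=\rel s$. Hence $a\le b$, and therefore $\omega^\circ\cdot(a\circ a)\le\omega^\circ\cdot a$. By \eqref{S1}, $(e^\circ\cdot\eT r)^\sharp=\eT r$ for every $\V$-relation $r$. Thus $Tj^\circ\cdot a^\sharp=\eT(c\cdot j^\circ)$, and
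\[
j^\circ\cdot(a\circ a)=e_R^\circ\cdot\eT c\cdot Tj^\circ\cdot a^\sharp=e_R^\circ\cdot\eT c\cdot\eT(c\cdot j^\circ)\le j^\circ\cdot a.
\]

Next we map $N$ into $\tilde X$. Put $\psi=e_N^\circ\cdot\eT(\tau\cdot j^\circ):X\kto N$, so that
\begin{equation}\label{Psi}
\psi^\sharp=\eT(\tau\cdot j^\circ)=T\pi\cdot[t^\xi]\cdot Tj^\circ\qquad\text{and}\qquad\tau\cdot j^\circ\le\psi\cdot e_X.
\end{equation}
Then $e_N^\circ\cdot\psi^\sharp=\psi$ and $\psi\cdot a^\sharp=e_N^\circ\cdot\eT\tau\cdot\eT(c\cdot j^\circ)\le\psi$. So $\psi_p=p^\circ\cdot\psi$ is a presheaf for each $p\in N$. With $\varphi_p=j\cdot\sigma\cdot p\cdot e_1^\circ$ we find
\begin{gather*}
\varphi_p\circ\psi_p=j\cdot\sigma\cdot p\cdot p^\circ\cdot\psi\le j\cdot e_R^\circ\cdot\eT(\sigma\cdot\tau\cdot j^\circ)\le j\cdot j^\circ\cdot a\le a,\\
(\psi_p\circ\varphi_p)\cdot e_1\ge\psi_p\cdot e_X\cdot\varphi_p\cdot e_1\ge p^\circ\cdot\tau\cdot\sigma\cdot p\ge1_1.
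\end{gather*}
By Lemma \ref{Tight}, $g(p)=\psi_p$ defines a map $g:N\to\tilde X$.

Since $\V$ is L-injective and L-separated, Lemma \ref{Equiv}(1) yields a $\Tth$-functor $F:\tilde X\to\V$ with $F\cdot\yon=f$. For $x=(p,z)\in R$ we have
\[
t(x)\le\psi(e_X(x),p)=\hat a(e(\yon(x)),g(p))\le s(x)\multimap F(g(p)).
\]
Hence $k\le\Sigma_\pi(s\otimes t)\le F\cdot g$, and so $k\le(F\cdot g)^\xi(\frp)$. On the other hand, \eqref{W} and \eqref{Psi} give $f^\xi(\frx)\otimes\psi^\sharp(\frx,\frp)\le w$, that is, $\psi^\sharp(\frx,\frp)\le a(\frx,\omega)$, for all $\frx\in TX$. By \eqref{YonedaEq},
\[
k\le(a\swarrow\psi)(\frp,\omega)=\hat a(Tg(\frp),\yon(\omega))\le(F\cdot g)^\xi(\frp)\multimap w.
\]
We conclude that $k\le w$.
\end{proof}

\begin{theorem}\label{Main}
For a topological theory $(\mT,\V,\xi)$ in which $\xi$ is a $\mT$-algebra structure, the following conditions are equivalent.
\begin{eqcond}
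\item $\eT$ preserves L-density.
\item The L-complete $\Tth$-categories are exactly the L-injective ones.
\item The $\Tth$-category $\V$ is L-injective.
\item For every L-separated $X$, the $\Tth$-functor $\yon:X\to\tilde X$ is a reflection into $\CatCompl$.
\item For every L-separated $X$, the $\Tth$-functor $LX\to\hat X$ induced by $\yon$ is fully faithful.
\end{eqcond}
\end{theorem}
\begin{proof}
The implications (i)$\Rw$(ii)$\Rw$(iii)$\Rw$(i) follow from Theorem \ref{Injective} and Propositions \ref{VComplete} and \ref{Converse}. Theorem \ref{Firm} gives (i)$\Rw$(iv), and (iv)$\Rw$(v) is trivial.

(v)$\Rw$(iii). Let $i:(A,c)\to B$ be an L-equivalence and let $f:A\to\V$ be a $\Tth$-functor. By Lemma \ref{Equiv}(2), it suffices to extend $f$ along $\yon:A\to\tilde A$.

Assume first that $A$ is L-separated. By (v) we may regard $(LA,b)$ as a subcategory of $\hat A$, with $\eta$ the corestriction of $\yon$. If $\psi$ is a tight presheaf on $A$, then Proposition \ref{Image} shows that $\psi\circ\eta^*=\mate\chi^*$ for some $\chi\in LA$. By Lemma \ref{Semi}(2),
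\[
\chi=\mate\chi^*\cdot T\eta=\psi\cdot T\eta^\circ\cdot b^\sharp\cdot T\eta=\psi\cdot c^\sharp=\psi.
\]
Hence $\tilde A\subseteq LA$, and $f$ extends to $LA$ by Proposition \ref{VComplete}.

In general, factor $\yon$ as a fully faithful surjection $q:A\to A'$ followed by the inclusion $A'\to\tilde A$. Any section of $q$ is a $\Tth$-functor and $\V$ is L-separated, so $f=f'\cdot q$ for a $\Tth$-functor $f':A'\to\V$. The inclusion $A'\to\tilde A$ is an L-equivalence because $\yon$ is, and its domain is L-separated. By the first case, $f'$ extends to $\tilde A$.
\end{proof}

For many quantales these conditions hold regardless of the monad.

\begin{corollary}\label{Integral}
Assume that $k=\top$, and that $\bigvee_iv_i=k$ implies $\bigvee_iv_i\otimes v_i=k$. Then the conditions of Theorem \ref{Main} hold for every topological theory over $\V$ in which $\xi$ is a $\mT$-algebra structure.
\end{corollary}
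\begin{proof}
We use the notation introduced at the beginning of \ref{Necessity}. By \eqref{Nat}, the elements $v_\frr=(s\otimes t)^\xi(\frr)$ with $T\pi(\frr)=\frp$ have supremum $k$. Since $k=\top$, we have $v_\frr\le s^\xi(\frr)$ and $v_\frr\le t^\xi(\frr)$. Hence $k=\bigvee v_\frr\otimes v_\frr\le w$.
\end{proof}

\begin{examples}
Let $\mT$ be the ultrafilter monad and let $\V$ be completely distributive. Then $\xi(\frv)=\bigvee\{v\mid{\uparrow}v\in\frv\}$ is an algebra structure and defines a topological theory \cite{Hof1,CH1}. Its categories are the $\V$-valued approach spaces of \cite{LT}. On a compact interval, $\xi(\frv)$ is the limit of $\frv$.

(1) Let $\V=[0,1]$ with a left-continuous t-norm. The theory is strict only if the t-norm is continuous, which excludes, for instance, the nilpotent minimum. But Corollary \ref{Integral} always applies, because $v\otimes v'\le(v\otimes v)\vee(v'\otimes v')$ in a chain. It also applies to the quantale of distance distribution functions over any left-continuous t-norm $\&$, since $(v\otimes v)(2\delta)\ge v(\delta)\mathbin{\&}v(\delta)$. So the Hofmann--Tholen theorem holds for probabilistic approach spaces over all these t-norms.

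(2) Let $\V=[0,\infty]$ with its natural order and with multiplication, where $0\cdot\infty=0$. This theory satisfies all hypotheses of \cite{HT} except for equality in the second part of \eqref{Mon}. Here $\hat G=\V$, and $\tilde G=(0,\infty)$ consists of the invertible elements. Restrict the modules $0_*$ and $0^*$ from $\V$ to $\tilde G$. The first becomes constant with value $\infty$. The second has value $\infty$ at the ultrafilters with limit $0$, and value $0$ elsewhere. The restrictions are therefore still adjoint, and the second is not representable since it vanishes on principal ultrafilters. So $\tilde G$ is not L-complete, and all conditions of Theorem \ref{Main} fail. Nevertheless, by Theorem \ref{Reflection}, every L-separated $X$ is fully embedded in its completion $LX$.
\end{examples}

\subsection{A theory without completions}\label{NoEmbedding}
We finally show that the embedding statement of Theorem \ref{Reflection} does not extend to all topological theories. In particular, \eqref{S1} cannot be omitted from it.

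\begin{proposition}\label{Counter}
There are a topological theory with $|\V|=4$ and an L-separated $\Tth$-category with three elements which has no fully faithful $\Tth$-functor into an L-complete $\Tth$-category.
\end{proposition}
\begin{proof}
Let $\V$ be the powerset of $\mathbb Z/2$, with elementwise addition as tensor product and $k=\{0\}$. Let $\mT$ be the monad of non-empty words, for which $T$ and $m$ satisfy (BC). Put $\xi(v_1)=v_1$, $\xi(v_1,v_2)=v_1\cap v_2$ and, for $n\ge3$,
\[
\xi(v_1,\dots,v_n)=\begin{cases}v_1&\text{if all $v_i$ are non-empty,}\\ \varnothing&\text{otherwise.}\end{cases}
\]
These operations preserve arbitrary unions in each variable, which gives monotonicity and \eqref{Nat}. Condition \eqref{Mon} is immediate. On a word of words of total length at most $2$, the maps $\xi\cdot T\xi$ and $\xi\cdot m_\V$ agree. For greater length, the value of $\xi\cdot T\xi$ is contained in the first letter and is empty if some letter is empty. This proves \eqref{Alg}. The extension $\eT r$ is $\xi(r(x_1,y_1),\dots,r(x_n,y_n))$ on words of equal length $n$, and $\varnothing$ otherwise.

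Let $X=\{x,y,z\}$, and let the only non-empty values of $a$ be
\[
a((p),p)=\{0\}\quad(p\in X),\qquad a((x,x),y)=\{1\},\qquad a((y,x),z)=\{0\}.
\]
The only non-trivial instance of transitivity concerns $\eT a(((x,x),(x)),(y,x))=\{1\}\cap\{0\}$, and this is empty. So $(X,a)$ is an L-separated $\Tth$-category.

Consider a $\Tth$-functor from $X$ to an L-complete $(Y,b)$, and denote the images of $x,y,z$ by the same letters. For a $\V$-relation $r$, let $r+1$ be obtained by translating all values by $1$. Then $\eT(r+1)=\eT r+1$, so $x_*\dashv x^*$ gives an adjunction $(x_*+1)\dashv(x^*+1)$. Let $x'\in Y$ represent it. Then $1\in b((x),x')$ and $1\in b((x'),x)$. We now apply the transitivity of $b$ three times:
\begin{align*}
1&\in\eT b(((x'),(x')),(x,x))&&\text{gives}&0&\in b((x',x'),y),\\
0&\in\eT b(((x',x'),(x)),(y,x))&&\text{gives}&0&\in b((x',x',x),z),\\
1&\in\eT b(((x),(x),(x)),(x',x',x))&&\text{gives}&1&\in b((x,x,x),z).
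\end{align*}
Since $a((x,x,x),z)=\varnothing$, the $\Tth$-functor is not fully faithful.
\end{proof}

\end{document}
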